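\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\wg}{\wedge}
\newcommand{\ol}{\overline}
\newcommand{\RCD}{\mathrm{RCD}^*}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness of maximal Markovian couplings of diffusions:
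an exact criterion and maximality at a single time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the mirror coupling of a diffusion with a reflection is
the only maximal Markovian coupling. This happens exactly when the path,
stopped at the mirror, can be recovered from its image in a canonical
Markov quotient. On finite metric graphs the criterion is a finite
combinatorial test. For elliptic diffusions on complete Riemannian
manifolds and for the Brownian motion on $\RCD(K,N)$ spaces, no reflection
has to be assumed and one time is enough: a Markovian coupling which is
maximal at a single time is maximal at all earlier times, and is unique up
to that time.
\end{abstract}

\noindent\textbf{Key words:} Diffusion process, maximal coupling,
Markovian coupling, mirror coupling, RCD space, metric graph

\section{Introduction}

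To couple two copies of a diffusion process is to realize them on one
probability space. If the copies coalesce at time $T$, then $\P[T>t]$ is at
least the total variation distance between their laws at time $t$. A
coupling which attains this bound is said to be maximal at $t$. Maximal
couplings are in general neither unique nor adapted. It is therefore natural
to look for them among Markovian couplings, in which neither particle uses
the future of the other. This paper is about uniqueness in that class.

Hsu and Sturm \cite{HS} settled the question for the Euclidean Brownian
motion. There, a Markovian coupling which is maximal at one time $t_0$ is
the mirror coupling up to time $t_0$. Their proof relies on the Gaussian form
of the heat kernel. Kuwada \cite{K07} considered a general diffusion with a
reflection structure, for which a mirror coupling is still available. His
main theorem gives a sufficient condition for uniqueness. He verified it on
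Riemannian manifolds, Alexandrov spaces and the Sierpinski gasket, and he
found two metric graphs on which uniqueness fails. The theorem has three
limitations: its condition is not necessary, it asks for maximality on a
whole interval of times, and the reflection must be given in advance. The
last point was taken up in \cite{K09}, where the reflection is shown to be
necessary for the Brownian motion on a homogeneous space, and by Banerjee
and Kendall \cite{BK}, who treated elliptic diffusions and found that the
mirror may move with time. These two papers concern couplings which are
maximal at all times, as does B\"ottcher's uniqueness theorem for
subordinated Brownian motions \cite{Bo}.

We prove two main theorems. The first (Theorem~\ref{th:A}) replaces
Kuwada's condition by a necessary and sufficient one. It holds for every
diffusion with a reflection structure on a Polish space. The second
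(Theorem~\ref{th:B}) removes all three limitations for elliptic diffusions
on complete Riemannian manifolds and for the Brownian motion on
$\RCD(K,N)$ spaces. If a Markovian coupling is maximal at one time $t_0$,
then it is maximal at all earlier times, it is unique up to time $t_0$, and
it is given by a family of reflections. For the Brownian motion on a
Riemannian manifold or an Alexandrov space the family is constant. Thus the
theorem of Hsu and Sturm extends to all these spaces, and in the absence of
a reflection no Markovian coupling is maximal at any time.

The $\sigma$-field in Theorem~\ref{th:A} is a form of Hoover's intrinsic
filtration \cite{Ho} (see also \cite{BPS}). Making two copies conditionally
independent over a common factor is the device of Yamada and Watanabe
\cite{YW}; for Markov chains see \cite{Ed,CHR}. The idea of extracting an
isometry from the short time behavior of the heat kernel is due to
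\cite{K07,K09} and is developed in \cite{BK}. There it is applied to the
future of the coupling, which requires maximality at later times. We apply
it to the instants just before $t_0$. The main new step is then a stability
argument which carries maximality backwards in time.

The paper is arranged as follows. Section~\ref{sec:frame} gives the
framework and the main theorems, which are proved in Sections~\ref{sec:A}
and~\ref{sec:B}. Section~\ref{sec:ex} contains examples. We show that one
time is not enough for an arbitrary diffusion, but that it is enough on the
Sierpinski gasket and on all finite metric graphs. For graphs we also make
the criterion explicit (Theorem~\ref{th:graph}). We do not know whether one
time is enough for every symmetric diffusion with a continuous heat kernel;
Remark~\ref{rem:open} states what we can prove there.

\section{Couplings of diffusions and main theorems}\label{sec:frame}

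Let $X$ be a Polish space, and let $Z$ be the coordinate process on
$W=C([0,\infty)\to X)$ with its natural filtration $\{\sF_t\}$. By a
diffusion we mean a Borel family $\{\P_x\}_{x\in X}$ of probability measures
on $W$, with $\P_x[Z(0)=x]=1$, which is strong Markov with respect to
$\{\sF_{t+}\}$. Its transition function is denoted by $P_t$. We fix distinct
points $x_1,x_2$ and put $\mu_i^t=P_t(x_i,\cdot)$.

A coupling is a probability measure $\P$ on $W\times W$ with marginals
$\P_{x_1}$ and $\P_{x_2}$. We write $Z^*=(Z_1,Z_2)$ for the coordinate
process, $\{\sF_t^*\}$ for its filtration, and
$T=\inf\{t>0\,;\,Z_1(s)=Z_2(s)\text{ for all }s\ge t\}$. Every coupling
satisfies
\begin{equation}\label{eq:cineq}
\P[T>t]\ge\P[Z_1(t)\ne Z_2(t)]\ge
\ph_t:=\sup_A\bigl(\mu_1^t(A)-\mu_2^t(A)\bigr).
\end{equation}
Two couplings \emph{agree up to time $t_0$} if they give the same law to
$Z^*(\cdot\wg t_0)$.

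\begin{defn}
A coupling $\P$ is \emph{maximal at $t$} if $\P[T>t]=\ph_t$, and
\emph{maximal} if this holds for all $t>0$. It is \emph{Markovian}, written
$\P\in\sC_0$, if
\begin{equation}\label{eq:markov}
\E[\xi(Z_i)\mid\sF_s^*]=\E_{x_i}[\xi\mid\sF_s](Z_i)
\end{equation}
for $i=1,2$, $s\ge0$ and every bounded Borel function $\xi$ on $W$.
\end{defn}

By the Markov property of $Z$, \eqref{eq:markov} is equivalent to the
definition in \cite{HS,K07}. A reflection structure in the sense of
\cite{K07} consists of the following two conditions.
\begin{description}
\item[(A1)] $R$ is a continuous involution of $X$ and
$\P_{x_1}\circ R^{-1}=\P_{x_2}$.
\item[(A2)] The complement of the fixed point set $H$ of $R$ is a disjoint
union of open sets $X_1,X_2$ with $RX_1=X_2$.
\end{description}
We label the sides so that $x_1\in X_1$. Let $\tau$ and $\tau_i$ be the
hitting times of $H$ by $Z$ and $Z_i$. Under the mirror coupling $\P_M$, the
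second particle is $RZ_1$ before $\tau_1$ and $Z_1$ afterwards. This coupling
is Markovian and maximal, and
\[
\ph_t=\P_{x_1}[\tau>t]=\mu_1^t(X_1)-\mu_2^t(X_1)=\mu_2^t(X_2)-\mu_1^t(X_2)
\]
(see \cite[Proposition 2.2, Lemma 2.3]{K07}). Hence, if $\P$ is maximal at
$t$, then
\begin{equation}\label{eq:sides}
\{T>t\}=\{Z_1(t)\in X_1,\ Z_2(t)\in X_2\}\quad\P\text{-a.s.}
\end{equation}

We recall Kuwada's theorem. Call $(x,y)\in X_1\times X_2$ \emph{ordered} if,
along some sequence $s\downarrow0$, the measure $P_s(x,\cdot)-P_s(y,\cdot)$
is nonnegative on $X_1\cup H$ and nonpositive on $X_2\cup H$. Let $\hat\sC$
be the class of couplings such that, for each $t>0$, almost surely
$Z_2(t)=RZ_1(t)$ whenever $Z^*(t)$ is ordered. By \cite[Theorem 2.6]{K07}, a
coupling in $\hat\sC\cap\sC_0$ which is maximal at every $t\in(0,t_0)$ agrees
with $\P_M$ up to time $t_0$. So $\sC_0\subset\hat\sC$ is sufficient for
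uniqueness.

Our criterion is stated in terms of the stopped processes
\[
Y(t)=Z(t\wg\tau),\qquad Y_1(t)=Z_1(t\wg\tau_1),\qquad
Y_2(t)=RZ_2(t\wg\tau_2)
\]
and the semigroup $Q_tf(x)=\E_x[f(Y(t))]$.

\begin{defn}\label{def:A}
Let $t_0\in(0,\infty]$ and $I=\mathbb Q\cap[0,t_0)$. Let $\{\sA_t\}_{t\in I}$
be the smallest family of $\sigma$-fields of Borel subsets of $X$ such that
\begin{enumerate}
\item[(a)] each $\sA_t$ contains the Borel subsets of $H$;
\item[(b)] $Q_{t-s}f$ is $\sA_s$-measurable whenever $s\le t$ and $f$ is
bounded and $\sA_t$-measurable.
\end{enumerate}
Let $\sG$ be the $\sigma$-field on $W$ generated by the events
$\{Y(t)\in B\}$ with $t\in I$, $B\in\sA_t$.
\end{defn}

\begin{thm}\label{th:A}
Assume {\rm(A1)} and {\rm(A2)}, and let $t_0\in(0,\infty]$.
\begin{enumerate}
\item[\rm(i)] A coupling $\P\in\sC_0$ is maximal at every $t\in(0,t_0)$ if
and only if $T\wg t_0=\tau_1\wg t_0=\tau_2\wg t_0$ almost surely. In this
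case $f(Y_1(t))=f(Y_2(t))$ almost surely for every $t\in I$ and every
$\sA_t$-measurable $f$.
\item[\rm(ii)] All such couplings agree with $\P_M$ up to time $t_0$ if and
only if
\begin{equation}\label{eq:U}
Y(t)\text{ is measurable for the $\P_{x_1}$-completion of $\sG$, for each }
t<t_0 .
\end{equation}
\end{enumerate}
In particular, $\P_M$ is the unique maximal coupling in $\sC_0$ if and only
if \eqref{eq:U} holds with $t_0=\infty$.
\end{thm}

\begin{remark}
(i) For $t_0=\infty$ the $\sigma$-field $\sA_t$ does not depend on $t$. It
describes the coarsest Markov quotient of $Y$ which keeps the points of $H$
distinct, and \eqref{eq:U} says that $Y$ can be recovered from the path of
this quotient. (ii) For example, uniqueness holds if the law of
$(\tau,Z(\tau))$ on $\{\tau<\infty\}$ determines the starting point in $X_1$.
Indeed, countably many of the functions $Q_r1_B$, $B\subset H$, then separate
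the points of $X_1\cup H$, and so generate its Borel $\sigma$-field.
(iii) The condition $\sC_0\subset\hat\sC$ is strictly stronger than
\eqref{eq:U} (Example~\ref{ex:star}).
\end{remark}

The second theorem does not assume (A1) or (A2). It concerns two classes of
diffusions.
\begin{description}
\item[(C1)] $X$ is a connected complete Riemannian manifold with volume $m$,
and $Z$ is generated by $L=\frac12\Delta+b$, where $b$ is any smooth vector
field for which there is no explosion.
\item[(C2)] $(X,d,m)$ is an $\RCD(K,N)$ space with $N<\infty$ and
$\supp m=X$, and $Z$ is the Brownian motion, generated by $L=\frac12\Delta$.
\end{description}
Finite dimensional Alexandrov spaces with curvature bounded below belong to
(C2), with $m$ the $N$-dimensional Hausdorff measure $\mathcal H^N$
\cite{Pe,ZZ}.

\begin{thm}\label{th:B}
Assume {\rm(C1)} or {\rm(C2)}. Let $\P\in\sC_0$ be maximal at one time
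$t_0\in(0,\infty)$.
\begin{enumerate}
\item[\rm(i)] $\P$ is maximal at every $t\in(0,t_0]$. Any other Markovian
coupling which is maximal at $t_0$ agrees with $\P$ up to time $t_0$.
\item[\rm(ii)] For each $t\in(0,t_0]$ there is an isometric involution $R_t$
satisfying {\rm(A2)} such that $Z_2(t)\in\{Z_1(t),R_tZ_1(t)\}$ almost surely.
\item[\rm(iii)] If $b=0$ in {\rm(C1)}, or $m=\mathcal H^N$ in {\rm(C2)}, then
$R_{t_0}$ also satisfies {\rm(A1)}, and $\P$ agrees with the corresponding
mirror coupling up to time $t_0$.
\end{enumerate}
\end{thm}

When a reflection structure is given, (i) shows that $\P$ agrees with $\P_M$
up to time $t_0$, whatever $b$ or $m$ is. Some hypothesis is needed in (iii),
since the mirror moves for the Ornstein--Uhlenbeck process \cite{BK}.

\begin{cor}\label{cor:gap}
In the situation of Theorem~\ref{th:B}{\rm(iii)}, suppose that there is no
reflection structure for $x_1,x_2$. Then
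$\inf_{\P\in\sC_0}\P[T>t]>\ph_t$ for every $t>0$.
\end{cor}

\section{Proof of Theorem \ref{th:A}}\label{sec:A}

In this section (A1) and (A2) are in force. We first show that the path
cannot touch the mirror and return without crossing it.

\begin{lem}\label{lem:touch}
$\P_{x_1}\bigl[\tau\le t,\ Z(t)\in X_1,\ Z([0,t])\subset X_1\cup H\bigr]=0$
for every $t>0$.
\end{lem}

\begin{proof}
Let $\sigma=\inf\{s\ge\tau\,;\,Z(s)\notin H\}$. This is an
$\{\sF_{t+}\}$-stopping time, it is invariant under $R$, and $Z(\sigma)\in H$
when $\sigma<\infty$. Let $E_1$ be the set of paths which visit $X_1$ at
arbitrarily small times and avoid $X_2$ on some initial interval, and let
$E_2=RE_1$. These are disjoint events in $\sF_{0+}$.

By (A1), $Z(\sigma)$ has the same law under $\P_{x_1}$ and $\P_{x_2}$. The
strong Markov property under both measures and (A1) then give
$\P_z[E_1]=\P_z[E_2]$ for almost every $z$ with respect to this law. By
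Blumenthal's zero-one law both probabilities vanish. On the event in the
statement, $\sigma<t$ and the path shifted by $\sigma$ lies in $E_1$. So that
event is null.
\end{proof}

Next we construct a maximal coupling which uses as much independent
randomness as possible. Let us call a $\sigma$-field $\sH$ of Borel subsets of
$W$ \emph{stable} if $\E_{x_1}[\xi\mid\sF_t]$ has an $\sH$-measurable version
for every rational $t\ge0$ and every bounded $\sH$-measurable $\xi$.

\begin{lem}\label{lem:join}
Let $\sH$ be stable. Let $Z_1,Z'$ be copies of $(Z,\P_{x_1})$ which are
conditionally independent over $\sH$, that is,
\begin{equation}\label{eq:join}
\E[\xi(Z_1)\eta(Z')]
=\E_{x_1}\bigl[\E_{x_1}[\xi\mid\sH]\,\E_{x_1}[\eta\mid\sH]\bigr].
\end{equation}
Then both copies satisfy \eqref{eq:markov} in their joint filtration.
\end{lem}

\begin{proof}
The pair exists because $W$ is Polish. Let $t$ be rational. In
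$L^2(\P_{x_1})$, the orthogonal projection onto $L^2(\sF_t)$ leaves $L^2(\sH)$
invariant, and hence commutes with the projection onto $L^2(\sH)$. So if
$\alpha$ and $\eta$ are bounded and $\sF_t$-measurable, then
$\alpha\,\E_{x_1}[\eta\mid\sH]$ is $\sF_t$-measurable up to null sets.
Therefore
\[
\E[\xi(Z_1)\alpha(Z_1)\eta(Z')]
=\E_{x_1}\bigl[\xi\,\alpha\,\E_{x_1}[\eta\mid\sH]\bigr]
\]
does not change when $\xi$ is replaced by $\E_{x_1}[\xi\mid\sF_t]$. This is
\eqref{eq:markov} for $Z_1$, and $Z'$ is symmetric. Other times follow by
martingale convergence, since the filtrations of continuous processes are
left continuous.
\end{proof}

Put $S=\tau$ if $\tau<t_0$ and $S=\infty$ otherwise. Let $\theta_SZ$ be the
path after $S$. On $\{S=\infty\}$ we give $Z(S)$ and $\theta_SZ$ a cemetery
value. For $t\in I$ and $B\subset H$ we have
$\{S\le t,\ Z(S)\in B\}=\{Y(t)\in B\}$. Thus $S$ and $Z(S)$ are
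$\sG$-measurable. Note also that $\sG\subset\sF_S$.

\begin{lem}\label{lem:stable}
The $\sigma$-field $\sH$ generated by $\sG$ and $\theta_SZ$ is stable.
Moreover, $\E_{x_1}[\eta\mid\sH]=\E_{x_1}[\eta\mid\sG]$ for every bounded
$\sF_S$-measurable $\eta$.
\end{lem}

\begin{proof}
We first check that $\sG$ is stable. For $t\ge t_0$ we have
$\sG\subset\sF_t$. Let $t\in I$ and $\xi=\prod_jf_j(Y(t_j))$, where $t_j\in I$
and $f_j$ is bounded and $\sA_{t_j}$-measurable. By the Markov property and
Definition~\ref{def:A}(b), $\E_{x_1}[\xi\mid\sF_t]$ is the product of the
factors with $t_j\le t$ and of an $\sA_t$-measurable function of $Y(t)$. The
monotone class theorem gives the claim.

Now let $\xi=\xi_1\,\xi_2(\theta_SZ)$, with $\xi_1,\xi_2$ bounded and $\xi_1$
$\sG$-measurable. By the strong Markov property,
$\xi'=\E_{x_1}[\xi\mid\sF_S]$ is the product of $\xi_1$ and a function of
$Z(S)$. So it is $\sG$-measurable. For $\sF_S$-measurable $\eta$ we get
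\[
\E_{x_1}[\eta\xi]=\E_{x_1}[\eta\xi']
=\E_{x_1}\bigl[\E_{x_1}[\eta\mid\sG]\,\xi'\bigr]
=\E_{x_1}\bigl[\E_{x_1}[\eta\mid\sG]\,\xi\bigr],
\]
which proves the second assertion. On $\{S>t\}$ we have
$\E_{x_1}[\xi\mid\sF_t]=\E_{x_1}[\xi'\mid\sF_t]$, which is $\sG$-measurable.
On $\{S\le t\}$, the Markov property at $t$ shows that
$\E_{x_1}[\xi\mid\sF_t]$ is $\xi_1$ times a function of $S$ and of the path on
$[S,t]$. Hence $\sH$ is stable.
\end{proof}

\begin{prop}\label{prop:other}
There is $\P^\circ\in\sC_0$ which is maximal at every $t\in(0,t_0)$ and has
the following property. For each $t<t_0$, $Y_1(t)=Y_2(t)$ holds
$\P^\circ$-almost surely if and only if $Y(t)$ is measurable for the
$\P_{x_1}$-completion of $\sG$.
\end{prop}

\begin{proof}
Let $\Lambda:W\to W$ apply $R$ to a path before time $S$ and leave it
unchanged afterwards. It is an involution which preserves each $\sF_t$. By
(A1) and the strong Markov property it maps $\P_{x_1}$ to $\P_{x_2}$. Take
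$(Z_1,Z')$ as in Lemma~\ref{lem:join}, with $\sH$ from
Lemma~\ref{lem:stable}, and let $\P^\circ$ be the law of $(Z_1,\Lambda Z')$.
Then $\P^\circ\in\sC_0$. By \eqref{eq:join},
\begin{equation}\label{eq:var}
\E\bigl[(\xi(Z_1)-\xi(Z'))^2\bigr]
=2\,\E_{x_1}\bigl[(\xi-\E_{x_1}[\xi\mid\sH])^2\bigr].
\end{equation}
In particular $Z_1$ and $Z'$ have the same $S$ and the same path after $S$.
So $T\le S(Z_1)$, and $\P^\circ[T>t]\le\P_{x_1}[\tau>t]=\ph_t$ for $t<t_0$.

For such $t$, $Y_2(t)$ is the value of $Y(t)$ on the path $Z'$. Apply
\eqref{eq:var} to $\xi=f(Y(t))$, where $f:X\to[0,1]$ is Borel and injective.
By Lemma~\ref{lem:stable} we may replace $\sH$ by $\sG$, and the last
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
If $T\wg t_0=\tau_1\wg t_0$, then $\P[T>t]=\P_{x_1}[\tau>t]=\ph_t$ for
$t<t_0$. Conversely, let $\P$ be maximal on $(0,t_0)$ and fix $t<t_0$. Apply
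\eqref{eq:sides} at $t$ and at the rational times before $t$. On $\{T>t\}$ we
find $Z_1(t)\in X_1$ and $Z_1([0,t])\subset X_1\cup H$, so $\tau_1>t$ by
Lemma~\ref{lem:touch}. The events $\{T>t\}$ and $\{\tau_1>t\}$ have the same
probability, and hence agree almost surely. The same argument applies to
$RZ_2$, whose law is $\P_{x_1}$. This proves the equivalence in (i).

For such a coupling let $\sA'_t$ consist of the Borel sets $B$ with
$1_B(Y_1(t))=1_B(Y_2(t))$ almost surely. It is a $\sigma$-field. It contains
the Borel subsets of $H$, because before time $t_0$ the particles reach $H$ at
the same time and place. By \eqref{eq:markov},
\[
\E[f(Y_i(t))\mid\sF_s^*]=Q_{t-s}f(Y_i(s)),\qquad i=1,2 .
\]
So $\{\sA'_t\}$ also satisfies Definition~\ref{def:A}(b), and
$\sA_t\subset\sA'_t$. This completes (i).

It follows that $\xi(Z_1)=\xi(RZ_2)$ almost surely for every
$\sG$-measurable $\xi$. Both $Z_1$ and $RZ_2$ have law $\P_{x_1}$, so
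\eqref{eq:U} gives $Y_1=Y_2$ on $[0,t_0)$. Together with (i), this says that
$\P$ agrees with $\P_M$ up to time $t_0$. If \eqref{eq:U} fails, then
$\P^\circ$ does not agree with $\P_M$ up to time $t_0$.
\end{proof}

\section{Proof of Theorem \ref{th:B}}\label{sec:B}

We begin by isolating the properties of (C1) and (C2) which will be used. The
\emph{bisector} of $x$ and $y$ is the set $\{w\,;\,d(x,w)=d(y,w)\}$. For
$g:X\to\R^k$ put
\[
\ell(g)(w)=\sup_{y\ne w}\frac{|g(w)-g(y)|}{d(w,y)} .
\]
Let $\sL$ be the space of smooth functions with compact support in case (C1),
and of Lipschitz functions with compact support in case (C2). It is preserved
by the isometries of $X$.

\begin{lem}\label{lem:B}
Under {\rm(C1)} or {\rm(C2)} the following hold.
\begin{description}
\item[(B1)] $X$ is a proper geodesic space, and the bisector of two distinct
points is $m$-null.
\item[(B2)] $Z$ has a positive, jointly continuous density $p_t(x,y)$ with
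respect to $m$, and $-2s\log p_s(x,y)\to d(x,y)^2$ locally uniformly as
$s\downarrow0$.
\item[(B3)] If $g\in\sL$, then, as $s\downarrow0$, $P_sg-g\to0$ uniformly and
$\ell(P_sg-g)\to0$ in $m$-measure on compact sets.
\item[(B4)] Every nonempty open set $O$ contains a compact set $U$ with
$m(U)>0$ and the following property. There are $c>0$ and a map
$f=(\chi,f_1,\dots,f_k)$, with components in $\sL$ and supported in $O$, such
that $0\le\chi\le1$, $\chi=1$ on $U$, and
\[
|f(w)-f(y)|\ge c\,(d(w,y)\wg1)\qquad\text{for }w\in U,\ y\in X .
\]
\end{description}
\end{lem}

\begin{proof}
Consider (C1). If $d(x,\cdot)$ and $d(y,\cdot)$ are differentiable at $w$,
with equal values and equal gradients, then $x=y$. A Lipschitz function has
zero gradient almost everywhere on its zero set, so (B1) follows. (B2) is
Varadhan's formula; see \cite{Mo} and \cite[Section 3]{BK}. For $g\in\sL$ and
$g_s=P_sg-g$ we have $\|g_s\|_\infty\le s\|Lg\|_\infty$ and
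$\|Lg_s\|_\infty\le s\|L^2g\|_\infty$. Interior elliptic estimates give
$g_s\to0$ locally in $C^1$, and hence (B3). For (B4), take a chart $\psi$ in
$O$, a small closed ball $U$ in its domain, a cutoff function $\chi$ equal to
$1$ near $U$, and $f=(\chi,\chi\psi)$.

Consider (C2). The space is proper, geodesic and locally doubling, it
satisfies a local Poincar\'e inequality, and the heat kernel is continuous
\cite[Section 2]{JLZ}. By \cite[Theorem 1.1]{GRS}, an optimal plan for the cost
$d^2$ with absolutely continuous first marginal is induced by a map. If a
bounded part of the bisector of $x\ne y$ had positive measure, every plan from
the normalized restriction of $m$ to $\frac12(\delta_x+\delta_y)$ would be
optimal, including the product plan. This proves (B1).

By \cite[Theorems 1.1 and 1.2]{JLZ}, for each $\ep>0$ there is $C$ such that,
for $s\le1$,
\[
C^{-1}e^{-d(x,y)^2/((2-\ep)s)}\le m(B_{\sqrt s}(y))\,p_s(x,y)
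\le Ce^{-d(x,y)^2/((2+\ep)s)} .
\]
With the doubling property this gives (B2), and also the uniform convergence
of $g_s=P_sg-g$ to $0$. The functions $g_s$, $s\le1$, are uniformly Lipschitz
\cite{AGS} and tend to $0$ in $W^{1,2}$. So $|\nabla g_s|\to0$ in $L^q$ for
every finite $q\ge2$. For large $q$, Morrey's inequality
\cite[Theorem 5.1]{HK} gives
\[
\ell(g_s)\le C\,\bigl(M|\nabla g_s|^q\bigr)^{1/q}+2\|g_s\|_\infty ,
\]
where $M$ is the maximal operator over balls of bounded radius. As $M$ is of
weak type $(1,1)$, (B3) follows.

Finally, up to a null set, $X$ is a countable union of sets which are
bi-Lipschitz to subsets of Euclidean spaces \cite[Theorem 1.1]{MN}. Choose a
compact $U\subset O$ with $m(U)>0$ and a Lipschitz map $\psi:X\to\R^k$ which
is bi-Lipschitz on $U$. Put $\chi=(1-d(\cdot,U)/r)^+$ with $r$ small, and
$f=(\chi,\chi\psi)$. Let $w\in U$. If $d(y,U)>r$, then $|\chi(w)-\chi(y)|=1$.
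Otherwise let $y'$ be a point of $U$ nearest to $y$. Then
\[
d(w,y)\le C|f(w)-f(y')|+d(y',y)\le C|f(w)-f(y)|+C'd(y,U),
\]
and $d(y,U)=r|\chi(w)-\chi(y)|$. This proves (B4).
\end{proof}

The next lemma needs only a continuous transition density.

\begin{lem}\label{lem:limit}
Let $t>0$ and $s_n\downarrow0$, and let $g_n\to g$ in $\mu_i^t$-measure, where
$g_n,g$ are real Borel functions. Then $g_n(Z_i(t-s_n))\to g(Z_i(t))$ in
probability.
\end{lem}

\begin{proof}
By Scheff\'e's lemma, $\mu_i^{t-s_n}\to\mu_i^t$ in total variation. By Lusin's
theorem, $g$ equals a continuous function outside a set of small
$\mu_i^t$-measure. So we may replace first $g_n$ by $g$, and then $g$ by a
continuous function. For the latter the claim follows from the continuity of
paths.
\end{proof}

From now on we fix $\P\in\sC_0$, and write $\Gamma_t$ for the support of the
law of $Z^*(t)$. For a bounded Borel set $C$ with $m(C)>0$, let $d_C(x)$ be the
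$m$-essential infimum of $d(x,\cdot)$ on $C$. This is a continuous function of
$x$.

\begin{lem}\label{lem:dist}
Let $t>0$. If $1_C(Z_1(t))\ge1_C(Z_2(t))$ almost surely, then
$d_C(x)\le d_C(y)$ for all $(x,y)\in\Gamma_t$. The same holds with both
inequalities reversed.
\end{lem}

\begin{proof}
Conditioning on $\sF^*_{t-s}$ gives
$P_s1_C(Z_1(t-s))\ge P_s1_C(Z_2(t-s))$. By (B2), $-2s\log P_s1_C\to d_C^2$
pointwise. Lemma~\ref{lem:limit} yields $d_C(Z_1(t))\le d_C(Z_2(t))$ almost
surely.
\end{proof}

\begin{lem}\label{lem:pairs}
Let $t>0$. Let $\Sigma\subset X\times X$ be a Borel set on which both
projections are injective, with disjoint images $\Sigma^+$ and $\Sigma^-$.
Suppose that, almost surely, $Z^*(t)\in\Sigma$ whenever $Z_1(t)\ne Z_2(t)$ and
one of these two points lies in $\Sigma^+\cup\Sigma^-$. Let $\nu$ be the
restriction to $\Sigma$ of the law of $Z^*(t)$. Then, for all
$(w,w')\in\supp\nu$ and $(x,y)\in\Gamma_t$,
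\begin{gather}
d(x,w)\le d(y,w),\qquad d(y,w')\le d(x,w'),\label{eq:p1}\\
d(x,w)\wg d(x,w')=d(y,w)\wg d(y,w').\label{eq:p2}
\end{gather}
\end{lem}

\begin{proof}
Let $C^+$ and $C^-$ be the projections of
$\Sigma\cap(B_\ep(w)\times B_\ep(w'))$. They are Borel by the Lusin--Souslin
theorem. They have positive measure, because the marginals of $\nu$ are
absolutely continuous. By hypothesis, the following hold almost surely at time
$t$:
\[
1_{C^+}(Z_1)\ge1_{C^+}(Z_2),\qquad 1_{C^-}(Z_1)\le1_{C^-}(Z_2),\qquad
1_{C^+\cup C^-}(Z_1)=1_{C^+\cup C^-}(Z_2).
\]
Apply Lemma~\ref{lem:dist} to these three sets and let $\ep\to0$.
\end{proof}

Let $J$ be the set of $t>0$ with $\P[Z_1(t)\ne Z_2(t)]=\ph_t$. The left hand
side is lower semicontinuous in $t$ and $\ph_t$ is continuous. In view of
\eqref{eq:cineq}, $J$ is closed in $(0,\infty)$.

\begin{lem}\label{lem:pos}
$\P[Z_1(t)\ne Z_2(t)]>0$ for all $t$. In particular $\ph_t>0$ for $t\in J$.
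\end{lem}

\begin{proof}
Otherwise there is a least $t_1>0$ with $Z_1(t_1)=Z_2(t_1)$ almost surely. Take
$U,f,c$ from (B4) with $O=X$. By (B3) there is $s\in(0,t_1)$ such that
$2\|P_sf-f\|_\infty<c$ and the set $U'=\{w\in U\,;\,\ell(P_sf-f)(w)<c\}$ has
positive measure. For $w\in U'$, the map $P_sf$ takes the value $P_sf(w)$ only
at $w$.

At $t=t_1-s$ we have $P_sf(Z_1(t))=P_sf(Z_2(t))$. Hence
$1_C(Z_1(t))=1_C(Z_2(t))$ for every Borel $C\subset U'$. By
Lemma~\ref{lem:dist}, the bisector of any $(x,y)\in\Gamma_t$ contains the
support of $m|_{U'}$. So $x=y$ by (B1), contrary to the choice of $t_1$.
\end{proof}

We now obtain a reflection from a single time in $J$.

\begin{prop}\label{prop:mirror}
Let $t\in J$. Put $h=p_t(x_1,\cdot)-p_t(x_2,\cdot)$, $O_1=\{h>0\}$ and
$O_2=\{h<0\}$. There is an isometric involution $R_t$, determined by $O_1$ and
$O_2$, which satisfies {\rm(A2)} with $X_i\supset O_i$. Almost surely on
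$\{Z_1(t)\ne Z_2(t)\}$ we have $Z^*(t)\in O_1\times O_2$ and
$Z_2(t)=R_tZ_1(t)$.
\end{prop}

\begin{proof}
Since $t\in J$, the diagonal part of the law of $Z^*(t)$ has marginals
$\mu_1^t\wg\mu_2^t$. So the off-diagonal part $\nu$ has marginals $h^+m$ and
$h^-m$, and it is nonzero by Lemma~\ref{lem:pos}. The projections of
$\Gamma=\supp\nu$ are dense subsets of $\ol O_1$ and $\ol O_2$.

Let $(x,y)\in\Gamma$. Lemma~\ref{lem:dist}, applied to small balls, gives
$d(x,z)\le d(y,z)$ for $z\notin\ol O_2$, and the reverse inequality for
$z\notin\ol O_1$. Thus the open set $X\setminus(\ol O_1\cup\ol O_2)$ lies in a
bisector, and is empty. By continuity,
\begin{equation}\label{eq:half}
d(x,\cdot)\le d(y,\cdot)\ \text{ on }\ol O_1,\qquad
d(x,\cdot)\ge d(y,\cdot)\ \text{ on }\ol O_2 .
\end{equation}
Put $H=\ol O_1\cap\ol O_2$. Every geodesic from $\ol O_1$ to $\ol O_2$ meets
$H$, so
\begin{equation}\label{eq:cross}
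d(u,v)=\min_{z\in H}\bigl(d(u,z)+d(z,v)\bigr)\qquad
(u\in\ol O_1,\ v\in\ol O_2).
\end{equation}
If two points of $\ol O_2$ have the same distance to each point of $H$, their
bisector therefore contains $O_1$, and they coincide. The same is true in
$\ol O_1$. By \eqref{eq:half}, $y$ is thus the only point of $\ol O_2$ with
$d(y,\cdot)=d(x,\cdot)$ on $H$, and likewise for $x$. In particular both
projections are injective on $\Gamma$.

Apply Lemma~\ref{lem:pairs} to $\Sigma=\Gamma\cap(O_1\times O_2)$, and let
$(x,y),(w,w')\in\Gamma$. By \eqref{eq:half} for the pair $(w,w')$, the two
sides of \eqref{eq:p2} are $d(x,w)$ and $d(y,w')$. Hence $d(x,w)=d(y,w')$. As
$\Gamma$ is closed and $X$ is complete, $\Gamma$ is the graph of an isometry
$F$ of $\ol O_1$ onto $\ol O_2$. By \eqref{eq:half}, $F$ fixes each point of
$H$. Define $R_t=F$ on $\ol O_1$ and $R_t=F^{-1}$ on $\ol O_2$. This is an
involution with fixed point set $H$, and an isometry by \eqref{eq:cross}.
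Condition (A2) holds with $X_1=X\setminus\ol O_2$ and $X_2=X\setminus\ol O_1$.
\end{proof}

The following proposition is the key step. Functions invariant under $R_{t_1}$
take the same value at the two particles at time $t_1$. After a short
application of the semigroup they still distinguish many pairs of points, and
these pairs suffice to separate the particles at an earlier time.

\begin{prop}\label{prop:back}
If $t_1\in J$, then $t_1-s\in J$ for all sufficiently small $s>0$.
\end{prop}

\begin{proof}
Let $R=R_{t_1}$, $h$, $O_i$, $X_i$ and $H$ be as in
Proposition~\ref{prop:mirror}. Take $U,f,\chi,c$ from (B4) with $O=O_1$, and
put $\tilde f=f+f\circ R$. Then $\tilde f$ is invariant under $R$ and equals
$f$ on $X_1\cup H$. Let
\[
t=t_1-s,\qquad\Phi=P_s\tilde f,\qquad g=\Phi-\tilde f,
\]
and take $s$ so small that $2\|g\|_\infty<c$ and
$\|P_s\chi-\chi\|_\infty<1/2$. Define
\[
U^+=\{w\in U\,;\,\ell(g)(w)<c\},\qquad
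U^-=\{w'\in RU\,;\,\ell(g)(w')<c\}.
\]
By (B4), a point $w\in U^+$ is the only point of $X_1\cup H$ at which $\Phi$
takes the value $\Phi(w)$. Since $R$ is an isometry, the same holds for
$w'\in U^-$ in $X_2\cup H$. Hence every pair in
\[
\Sigma=\{(w,w')\in U^+\times U^-\,;\,\Phi(w)=\Phi(w')\}
\]
satisfies $\Phi^{-1}(\Phi(w))=\{w,w'\}$.

At time $t_1$ we have $\tilde f(Z_1)=\tilde f(Z_2)$ and
$\chi(Z_1)\ge\chi(Z_2)$ almost surely. Conditioning on $\sF_t^*$ gives
\[
\Phi(Z_1(t))=\Phi(Z_2(t)),\qquad P_s\chi(Z_1(t))\ge P_s\chi(Z_2(t)).
\]
The inequality rules out $Z^*(t)\in RU\times U$. So $\Sigma$ satisfies the
hypothesis of Lemma~\ref{lem:pairs}. Let $\nu$ be the measure defined there.
By (B3) and Lemma~\ref{lem:limit}, as $s\to0$,
\[
\nu(\Sigma)=\P[Z^*(t)\in U^+\times U^-]\ \longrightarrow\
\P[Z^*(t_1)\in U\times RU]=\int_Uh\,dm>0 .
\]
Thus $\nu\ne0$ for small $s$. Put
\[
\kappa(x)=\int\bigl(d(x,w')-d(x,w)\bigr)\,\nu(dw\,dw').
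\]

Let $(x,y)\in\Gamma_t$ with $x\ne y$, and let $(w,w')\in\supp\nu$. If
$d(x,w')\le d(x,w)$, then \eqref{eq:p1} and \eqref{eq:p2} give
\[
d(x,w')=d(y,w)\wg d(y,w')\le d(y,w')\le d(x,w').
\]
So $w'$ lies in the bisector of $x$ and $y$. By (B1) this happens only on a
$\nu$-null set, and therefore $\kappa(x)>0$. In the same way,
$d(y,w)\le d(y,w')$ forces $w$ into the bisector, so that $\kappa(y)<0$. We
conclude that
\[
\P[Z_1(t)\ne Z_2(t)]=\mu_1^t(\{\kappa>0\})-\mu_2^t(\{\kappa>0\})\le\ph_t ,
\]
which means $t\in J$.
\end{proof}

For part (iii) we need a standard consequence of the spectral theorem.

\begin{lem}\label{lem:spec}
Suppose that $Z$ is $m$-symmetric with a continuous heat kernel $p$. If a
finite sum $\sum_jc_jp_t(y_j,\cdot)$ vanishes for one $t>0$, then
$\sum_jc_j\delta_{y_j}=0$. Moreover, for $f\in L^2(m)$ and $x\in X$, the
function $r\mapsto P_rf(x)$ extends holomorphically to the right half plane.
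\end{lem}

\begin{proof}
We have $p_s(y,\cdot)\in L^2(m)$ and $p_t(y,\cdot)=P_{t-s}p_s(y,\cdot)$. The
operator $P_{t-s}$ is injective on $L^2(m)$, so the sum vanishes for all
$s<t$. Now let $s\to0$. The second claim follows from
$P_rf(x)=\langle p_s(x,\cdot),P_{r-s}f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By \eqref{eq:cineq}, $t_0\in J$. Since $J$ is closed,
Proposition~\ref{prop:back} gives $(0,t_0]\subset J$, and
Proposition~\ref{prop:mirror} gives (ii).

Let $0\le t<t'\le t_0$, and put $\alpha_i=P_{t'-t}(Z_i(t),\cdot)$. The
conditional law of $Z^*(t')$ given $\sF_t^*$ is a coupling of $\alpha_1$ and
$\alpha_2$. By Proposition~\ref{prop:mirror}, its off-diagonal part lies on the
graph of $R_{t'}$ and has mutually singular marginals. These marginals must be
$(\alpha_1-\alpha_2)^+$ and $(\alpha_1-\alpha_2)^-$. So the conditional law is
\[
\delta_x(dy)\,(\alpha_1\wg\alpha_2)(dx)
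+\delta_{R_{t'}x}(dy)\,(\alpha_1-\alpha_2)^+(dx).
\]
The map $R_{t'}$ does not depend on $\P$. Hence the finite dimensional
distributions of $Z^*$ on $[0,t_0]$ are uniquely determined. The formula also
shows that, on $\{Z_1(t)=Z_2(t)\}$, the particles stay together until $t_0$.
By maximality at $t_0$ they then stay together forever. Thus
$\P[T>t]=\P[Z_1(t)\ne Z_2(t)]=\ph_t$, and (i) is proved.

In the situation of (iii), $Z$ is symmetric and every isometry preserves $m$
and $p$. With $R=R_{t_0}$, part (ii) gives
$\delta_{Z_1}+\delta_{RZ_1}=\delta_{Z_2}+\delta_{RZ_2}$ at time $t_0$. Taking
expectations,
\[
p_{t_0}(x_1,\cdot)+p_{t_0}(Rx_1,\cdot)
=p_{t_0}(x_2,\cdot)+p_{t_0}(Rx_2,\cdot).
\]
By Lemma~\ref{lem:spec}, $\{x_1,Rx_1\}=\{x_2,Rx_2\}$, so $Rx_1=x_2$. Hence (A1)
holds, and $\P$ agrees with $\P_M$ up to time $t_0$ by (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The set of all couplings is weakly compact. On it, the map
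$\P\mapsto\E[\xi(Z_1)\eta(Z_2)]$ is continuous for bounded Borel $\xi,\eta$,
by Lusin's theorem and because the marginals are fixed. So \eqref{eq:markov}
is a closed condition and $\sC_0$ is compact. The event $\{T>t\}$ is open, so
the infimum is attained. By Theorem~\ref{th:B}(iii) it cannot equal $\ph_t$.
\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

We first show that the interval $(0,t_0)$ in Theorem~\ref{th:A} cannot be
replaced by a single time without some further hypothesis.

\begin{example}\label{ex:clock}
Let $X=[0,\infty)\times[-1,1]$. The first coordinate $u$ increases at unit
speed. While $u<1$, the second coordinate is $\psi_u(B)$, where $B$ is a real
Brownian motion and $\psi_u(y)$ is the mean of the sign of a Gaussian variable
with mean $y$ and variance $1-u$. It is frozen when $u\ge1$ or when it equals
$\pm1$. Let $R(u,v)=(u,-v)$, $x_1=(0,\psi_0(1))$ and $x_2=Rx_1$. Then (A1) and
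(A2) hold.

For $t<1$ and small $r>0$, $\P_{(t,v)}[\tau\le r]$ is strictly decreasing in
$v\in(0,1)$. So \eqref{eq:U} holds with $t_0=1$. Now drive the two particles by
$B$ and $B-2$, where $B(0)=1$. This coupling is Markovian. At time $1$ the
second coordinates are either equal, or equal to $1$ and $-1$ respectively. So
the coupling is maximal at time $1$. It is maximal at no earlier time, since
$T\ge1$.
\end{example}

We turn to symmetric diffusions on spaces where (B1) may fail. We use the
following weak form of Varadhan's formula, taken from
\cite[Remark 4.2]{K07}.
\begin{description}
\item[(V)] $Z$ is symmetric with respect to a measure of full support on
$(X,d)$, and has a positive, jointly continuous heat kernel $p$. There are
$s_n\downarrow0$, $a_n>0$ and a strictly increasing function $\Psi$ such that
$-a_n\log p_{s_n}(x,y)\to\Psi(d(x,y))$ for all $x,y$.
\end{description}
This holds on the Sierpinski gasket by \cite{Ku} (see
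\cite[Remark 4.13]{K07}). On a finite metric graph the usual Varadhan formula
holds \cite{Ra}.

\begin{lem}\label{lem:sym}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(V)}. Let $\P\in\sC_0$ be maximal at $t_0$.
\begin{enumerate}
\item[\rm(i)] For each $t<t_0$, almost surely,
$p_{t_0-t}(Z_1(t),\cdot)=p_{t_0-t}(Z_2(t),\cdot)$ on $H$. Almost surely,
$d(Z_1(t_0),\cdot)=d(Z_2(t_0),\cdot)$ on $H$.
\item[\rm(ii)] If $\tau_1\wg t_0=\tau_2\wg t_0$ almost surely, then $\P$ is
maximal at every $t\in(0,t_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:sides} and conditioning on $\sF_t^*$, the difference of the
two kernels is nonnegative almost everywhere on $X_1\cup H$, and nonpositive
almost everywhere on $X_2\cup H$. It is continuous, so it vanishes on the
interior of $H$ and on $\ol X_1\cap\ol X_2$. These two sets cover $H$, because
$R$ exchanges $\ol X_1$ and $\ol X_2$. The second claim follows from (V) and
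Lemma~\ref{lem:limit}.

(ii) If $\tau_1>t_0$, then $\tau_2\ge t_0$, and so $Z_1(t_0)\ne Z_2(t_0)$.
Comparing probabilities gives $\{T>t_0\}=\{\tau_1>t_0\}$ almost surely. For
$t<t_0$ we therefore have $Z_1(t_0)=Z_2(t_0)$ on the event
$\{\tau_1\le t\}\in\sF_t^*$. Conditioning on $\sF_t^*$ and
Lemma~\ref{lem:spec} give $Z_1(t)=Z_2(t)$ on this event. By continuity
$T\le\tau_1$ on $\{\tau_1\le t_0\}$, which proves the claim.
\end{proof}

\begin{cor}
Let $Z$ be the Brownian motion on the Sierpinski gasket, and let $x_1,x_2$ be
two of its corners. A Markovian coupling which is maximal at one time $t_0$
agrees with $\P_M$ up to time $t_0$.
\end{cor}

\begin{proof}
It is shown in the proof of \cite[Theorem 4.12]{K07} that $y=Rx$ whenever
$x\in X_1$, $y\in X_2$ and $d(x,\cdot)=d(y,\cdot)$ on $H$. By
Lemma~\ref{lem:sym}(i), $\delta_{Z_1}+\delta_{RZ_1}=\delta_{Z_2}+\delta_{RZ_2}$
at time $t_0$. Conditioning on $\sF_t^*$ and Lemma~\ref{lem:spec} give the same
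identity at every $t\le t_0$. So the particles hit $H$ together and are mirror
images until then. Lemma~\ref{lem:sym}(ii) and Theorem~\ref{th:A}(i) complete
the proof.
\end{proof}

Both counterexamples in \cite{K07} are metric graphs, and in this class we can
give a complete answer. Let $X$ be a connected metric graph with finitely many
edges, all of finite length. Let $Z$ be the Brownian motion, with Kirchhoff
conditions at the vertices. Let $R$ be an isometric involution satisfying
(A2), and let $x_1\in X_1$, $x_2=Rx_1$.

Write $D$ for the component of $X_1$ containing $x_1$, and put
$\rho=d(\cdot,H)$. The \emph{levels} are $0$ and the values of $\rho$ at the
vertices and local maxima in $D$. Let $V$ be the finite set of points of
$\ol D$ at which $\rho$ is a level, and regard $V$ as the vertex set of
$\ol D$. Each edge then joins two consecutive levels, and $\rho$ is an arc
length coordinate on it. We call a partition of $V$ \emph{admissible} if
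\begin{itemize}
\item each point of $\partial D$ forms a class, and $\rho$ is constant on
every class;
\item for each class $C$, the fraction of the edges at $v\in V\cap D$ which
lead to $C$ depends only on the class of $v$.
\end{itemize}
There is a coarsest admissible partition. It is found in finitely many steps,
by starting from the first condition and splitting classes until the second
one holds.

\begin{thm}\label{th:graph}
For each $t_0\in(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\P_M$ is the unique maximal Markovian coupling.
\item[\rm(b)] Every Markovian coupling which is maximal at $t_0$ agrees with
$\P_M$ up to time $t_0$.
\item[\rm(c)] No vertex in $D$ has two edges leading to the same class of the
coarsest admissible partition.
\end{enumerate}
\end{thm}

\begin{proof}
Identify the vertices in each class of the coarsest admissible partition.
Identify two edges, preserving $\rho$, when their ends lie in the same two
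classes. Let $\pi$ be the resulting quotient map on $\ol D$. Condition (c) says
that $\pi$ is locally injective on $D$.

\emph{Step 1: maximality at $t_0$ implies maximality on $(0,t_0]$.} Take $\ep$
so small that $\{0<\rho<\ep\}$ is a disjoint union of open segments on which
$\rho$ is an arc length coordinate. Let $f=g(\rho)$, where $g$ is smooth, equals
$1$ near $0$ and is supported in $[0,\ep)$. Then $f$ is in the domain of every
power of the generator $L$, and $L^kf=2^{-k}g^{(2k)}(\rho)$. By
Lemma~\ref{lem:sym}(i), each $L^kf$ takes the same value at $Z_1(t_0)$ and
$Z_2(t_0)$. Conditioning on $\sF_t^*$, we find that
\[
r\longmapsto P_rf(Z_1(t))-P_rf(Z_2(t))
\]
vanishes with all its derivatives at $r=t_0-t$. By Lemma~\ref{lem:spec} it
vanishes identically. So $f(Z_1(t))=f(Z_2(t))$, and by continuity this holds
simultaneously for all $t\le t_0$. Shrinking the support of $g$ gives
$\tau_1\wg t_0=\tau_2\wg t_0$, and Lemma~\ref{lem:sym}(ii) applies.

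\emph{Step 2: {\rm(c)} implies {\rm(a)} and {\rm(b)}.} The process $Y$ stays in
$\ol D$. Let $\sA$ be the intersection of the traces of $\sA_t$, $t\in I$, on
$\ol D$. For bounded Borel $f$ on $\ol D$ we have $Q_sf=u+P_s^D(f-u)$, where
$u(x)=\E_x[f(Z(\tau))]$ and $P^D_s$ is the killed semigroup. So $Q_sf(x)$ is
holomorphic in $s$ on the right half plane. If $f$ is $\sA$-measurable, then
$Q_sf$ is measurable for the trace of $\sA_t$ when $s<t_0-t$ is rational. By
continuity and Taylor expansion the same is true for all $s>0$. Hence $\sA$ is
invariant under every $Q_s$.

Let $\phi:\ol D\to\R^{\mathbb N}$ list a dense sequence in the algebra of
continuous $\sA$-measurable functions. Since $Q_s$ preserves this algebra, the
law of $\phi(Y)$ under $\P_x$ depends only on $\phi(x)$. The algebra contains
$\lim_{s\to\infty}Q_s1_{\{z\}}$ for each $z\in\partial D$. It also contains
$\rho$, because $\rho^2=-\lim_{s\to0}2s\log Q_s1_{\partial D}$ by Varadhan's
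formula.

Starting from $v\in V\cap D$, the process first reaches an adjacent level at
the far end of an edge at $v$. That edge is chosen with probability inversely
proportional to its length, and the length depends only on the two levels. So
the partition of $V$ by the values of $\phi$ is admissible. Starting from an
interior point of an edge, the first level is reached at one of its two ends.
It follows that $\phi(x)=\phi(y)$ implies $\pi(x)=\pi(y)$.

Now let $\P\in\sC_0$ be maximal on $(0,t_0)$. By Theorem~\ref{th:A}(i) and
continuity, $\pi(Y_1)=\pi(Y_2)$ on $[0,t_0)$. Under (c), the set of times at
which $Y_1=Y_2$ is open and closed in $[0,\tau_1\wg t_0)$, and it contains $0$.
So $\P$ agrees with $\P_M$ up to time $t_0$. With Step 1 this gives (b), and
(a) follows because $t_0$ is arbitrary.

\emph{Step 3: if {\rm(c)} fails, so do {\rm(a)} and {\rm(b)}.} Weight the edges
at each vertex of $\pi(D)$ by the fractions in the definition of admissibility.
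If a function $g$ on $\pi(\ol D)$ satisfies the weighted vertex conditions,
then $g\circ\pi$ satisfies the Kirchhoff conditions. Hence $Q_s$ preserves the
functions of $\pi$. Taking the horizon $\infty$ in Definition~\ref{def:A}, we
conclude that $\sG$ is contained, up to null sets, in the $\sigma$-field
generated by $\pi(Y)$.

Suppose that two edges $e,e'$ at $v\in D$ lead to the same class. Let $\sigma$
be the hitting time of $v$. Let $\sigma'$ be the last visit to $v$ before the
path next leaves a fixed small ball around $v$. On $\{\sigma<\tau\}$, transform
the path by exchanging $e$ and $e'$ during $[\sigma,\sigma']$. The excursions
from $v$ choose their edges independently and uniformly, so this transformation
preserves $\P_{x_1}$. It leaves $\pi(Y)$ unchanged, but it changes $Y$ before
time $t_0$ with positive probability. So, for some $t<t_0$, $Y(t)$ is not
measurable for the completion of $\sG$. The coupling $\P^\circ$ of
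Proposition~\ref{prop:other}, with horizon $\infty$, is then maximal and does
not agree with $\P_M$ up to time $t_0$.
\end{proof}

\begin{cor}\label{cor:tree}
If $X$ is a tree, then $\partial D$ is a single point $o$. Conditions
{\rm(a)--(c)} hold if and only if the identity is the only isometry of $\ol D$
which fixes $o$.
\end{cor}

\begin{proof}
Two boundary points would produce a cycle in $\ol D\cup R\ol D$. Each vertex in
$D$ has exactly one edge leading down. So two vertices of the same class have
the same degree, and the same number of edges into each class. By downward
induction on the level, the subtrees above them are isometric. If (c) fails,
two branches can therefore be exchanged by an isometry.

Conversely, the orbits of the isometries fixing $o$ form an admissible
partition. A nontrivial such isometry fixes the only edge at $o$. So it maps
one edge to another at some fixed vertex in $D$, and (c) fails.
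\end{proof}

In the figure eight of \cite[Example 4.10]{K07}, condition (c) fails at $x_1$.
In the tree of \cite[Example 4.11]{K07}, it fails at the branch point next to
$x_1$. The next example shows that Kuwada's condition is not necessary.

\begin{example}\label{ex:star}
Let $X$ be a star with four edges $e_1,\dots,e_4$ of equal length, and let
$x_1$ lie on $e_1$. Let $R$ exchange $e_1$ with $e_3$ and $e_2$ with $e_4$, and
let $X_1$ consist of $e_1$ and $e_2$ without the center. Then $\ol D=e_1$, so
uniqueness holds by Corollary~\ref{cor:tree}.

Let $R'$ exchange $e_1$ with $e_4$ and $e_2$ with $e_3$. It is a reflection with
the same two sides, so $(x,R'x)$ is ordered for every $x\in X_1$. The coupling
with $Z_2=RZ_1$ before $\tau_1$ and $Z_2=R'Z_1$ afterwards is Markovian, but
does not belong to $\hat\sC$. Thus $\sC_0\not\subset\hat\sC$.
\end{example}

\begin{remark}\label{rem:open}
We have not been able to decide whether, under (A1), (A2) and (V) alone,
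maximality at $t_0$ implies maximality at all earlier times. It does if $\P$ is
also maximal at a sequence of other times converging to $t_0$. Indeed, let
$t<t_0$ and $z\in H$. By Lemma~\ref{lem:sym}(i), the analytic function
$r\mapsto p_r(Z_1(t),z)-p_r(Z_2(t),z)$ has zeros accumulating at $t_0-t$, so it
vanishes identically. By (V) and continuity, $d(Z_1(t),z)=d(Z_2(t),z)$ for all
$t<t_0$ and $z\in H$. Hence $\tau_1\wg t_0=\tau_2\wg t_0$, and
Lemma~\ref{lem:sym}(ii) applies.
\end{remark}

\end{document}
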